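# A short proof of the Christ–Seeger necessary condition for vector-valued convolution inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Seeger proved that if a sequence of dilates of a band-limited kernel $K$ is bounded on $L^p(\ell^q)$, $0<q\le p<\infty$, then $K\in L^q$. We give a short elementary proof, which uses no maximal function, no sampling theorem and no truncation of the kernel. It also proves more: the vector-valued inequality implies the scalar $L^q$ inequality with the same constant.

## 1. Introduction

Let $\mathcal E(r)$ be the space of tempered distributions on $\mathbb R^d$ whose Fourier transforms are supported in the closed ball of radius $r$ about the origin. Let $(r_k)_{k\ge1}$ be any sequence of positive numbers. Given $K\in\mathcal S'(\mathbb R^d)$, put $K_k=r_k^dK(r_k\,\cdot)$ and consider the inequality

$$
\Big\|\Big(\sum_k|K_k*f_k|^q\Big)^{1/q}\Big\|_p\le A\,\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_p. \tag{1}
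$$

The main theorem of Christ and Seeger [2, Theorem 1.1] is the following.

**Theorem A (Christ–Seeger).** *Let $0<q\le p<\infty$ and $K\in\mathcal E(1)$. Suppose that (1) holds for all $(f_k)\in L^p(\ell^q)$ with $f_k\in\mathcal E(2r_k)$. Then $K\in L^q$ and $\|K\|_q\le C(p,q,d)\,A$. In particular, the constant does not depend on $(r_k)$.*

### The known proof

The only earlier proof I know is the original one [2, §§2–3]. Later work, such as Park's sharpness result for vector-valued multipliers [5], uses this necessary condition as a tool. The original proof has four parts.

1. Random unions of dyadic cubes are estimated using binomial moments, a Peetre-type maximal function [6], and the Fefferman–Stein vector-valued maximal theorem [4].
2. The estimate is transferred from $K$ to a spatial truncation of $K$. The cases $q\ge1$ and $q<1$ are treated separately, the second by the Plancherel–Pólya theorem.
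3. Cancellation is excluded by restricting to events on which exactly one cube lies within reach of the truncated kernel.
4. The Plancherel–Pólya theorem is used again, to recover $\|K\|_q$ from local infima of $|K|$.

### What is new

We prove a stronger statement without any of these four parts. The tools are the sub-mean value inequality, Jensen's inequality and the law of large numbers, and all $q>0$ are treated at once.

**Theorem B.** *Let $0<q\le p<\infty$, $K\in\mathcal S'(\mathbb R^d)$ and $g\in\mathcal S(\mathbb R^d)$. Suppose that (1) holds for every finite family $f_1,\dots,f_L$ in which $f_k$ is a finite linear combination of translates of $g(r_k\,\cdot)$. Then*

$$
\|K*g\|_q\le A\,\|g\|_q .
$$

**Theorem B implies Theorem A.** Fix $\eta\in\mathcal S\cap\mathcal E(2)$ with $\widehat\eta=1$ on the ball of radius $3/2$. Finite linear combinations of translates of $\eta(r_k\,\cdot)$ are Schwartz functions in $\mathcal E(2r_k)$, so Theorem B applies with $g=\eta$. Since $K*\eta=K$, we obtain $\|K\|_q\le\|\eta\|_q\,A$. ∎

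Thus the constant in Theorem A can also be taken independent of $p$.

To prove Theorem B, we place copies of $g$ with random phases on a randomly shifted lattice. The phases prevent cancellation between the copies of $K*g$, however slowly $K*g$ decays. This removes the need to truncate $K$. The shifts make the position of a given point within its lattice cell uniformly distributed, whatever $r_k$ is. We therefore obtain the integral of $|K*g|^q$ directly, with no sampling.

The idea of testing (1) on sparse bumps chosen independently at each scale is due to Christ and Seeger, as is the use of convexity for $p\ge q$. They also use periodic arrays in a lacunary example [2, §5]. Random phases and random translations are classical devices (compare Stein [7]). Discarding the boundary of a large box is familiar from Calderón's transference argument [1].

## 2. Proof of Theorem B

For points of physical space we write $|x|=\max_i|x_i|$. Put $h=K*g$, which is a smooth function, and $N=(d+1)/q$. For $R\ge1$ let

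$$
\Lambda=R\,\mathbb Z^d,\qquad Q=[-R/2,R/2)^d .
$$

### Two elementary facts

First, let $\varepsilon_j$ be finitely many independent random variables, uniform on the unit circle, and let $a_j\in\mathbb C$. Then

$$
\mathbb E\Big|\sum_j\varepsilon_ja_j\Big|^q\ge|a_i|^q\qquad\text{for every } i. \tag{2}
$$

Indeed, freeze all phases but $\varepsilon_i$, and let $b$ be the sum of the other terms. Then $|\varepsilon_ia_i+b|=|a_i+\overline{\varepsilon_i}\,b|$. The function $z\mapsto|a_i+zb|^q$ is subharmonic for every $q>0$, so its mean over the unit circle is at least $|a_i|^q$.

Second, there is a constant $C_0=C_0(g,q,d)$ such that for all $R\ge1$, $y\in\mathbb R^d$ and $s\ge0$,

$$
\sum_{j\in\Lambda:\ |y-j|\ge s}|g(y-j)|\le C_0(1+s)^{-N}. \tag{3}
$$

This holds because $|g(z)|\le C(1+|z|)^{-N-d-1}$ and $\sum_{j\in\Lambda}(1+|y-j|)^{-d-1}\le C_d$.

Define $G_R(u)=|g(u)|+C_0(1+R/2)^{-N}$. By (3) with $y=u$ and $s=|u|$,

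$$
G_R(u)\le 2C_0(1+|u|)^{-N}\qquad\text{for } u\in Q. \tag{4}
$$

### Step 1: the test functions

Fix $R\ge1$, $L\in\mathbb N$ and $\rho\ge1$. Put

$$
B=[-\rho,\rho]^d,\qquad J_k=\{j\in\Lambda:\ |j|\le r_k\rho+R\}.
$$

Let $t_1,\dots,t_L$ be uniform on $Q$, and let $\varepsilon_{k,j}$ be uniform on the unit circle, all independent. For $1\le k\le L$ define

$$
f_k(x)=\sum_{j\in J_k}\varepsilon_{k,j}\,g(r_kx+t_k-j).
$$

These sums are finite. Hence (1) holds for every outcome, and

$$
K_k*f_k(x)=\sum_{j\in J_k}\varepsilon_{k,j}\,h(r_kx+t_k-j).
$$

### Step 2: inside the box

Fix $x\in B$, and write

$$
r_kx+t_k=j_k+u_k,\qquad j_k\in\Lambda,\quad u_k\in Q .
$$

Then $|j_k|\le r_k\rho+R$, so $j_k\in J_k$. Translation modulo $\Lambda$ preserves Lebesgue measure on $Q$. Therefore $u_1,\dots,u_L$ are independent and uniform on $Q$, just like $t_1,\dots,t_L$.

Condition on the shifts and apply (2), keeping the term $j=j_k$. This gives

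$$
\mathbb E|K_k*f_k(x)|^q\ge\mathbb E|h(u_k)|^q=R^{-d}\int_Q|h|^q. \tag{5}
$$

Since $p/q\ge1$, Jensen's inequality yields

$$
\mathbb E\Big(\sum_{k=1}^L|K_k*f_k(x)|^q\Big)^{p/q}\ge\Big(LR^{-d}\int_Q|h|^q\Big)^{p/q}. \tag{6}
$$

For $j\ne j_k$, the point $r_kx+t_k-j$ lies outside $Q$, so its norm is at least $R/2$. By (3), $|f_k(x)|\le G_R(u_k)$. Therefore

$$
\mathbb E\Big(\sum_{k=1}^L|f_k(x)|^q\Big)^{p/q}\le\mathbb E\Big(\sum_{k=1}^LG_R(t_k)^q\Big)^{p/q}. \tag{7}
$$

### Step 3: outside the box

Here the constants $C_1,C_2$ may depend on $g,p,q,d,R,L$ and $r_1,\dots,r_L$, but not on $\rho$ or on the random variables.

If $|x|=\rho+s$ with $s>0$, then $|r_kx+t_k-j|\ge r_ks-2R$ for all $j\in J_k$. By (3),

$$
|f_k(x)|\le C_0\big(1+(r_ks-2R)_+\big)^{-N}\le C_1(1+s)^{-N}.
$$

Since $\rho+s\le\rho(1+s)$ and $Np\ge d+1$, it follows that

$$
\int_{\mathbb R^d\setminus B}\Big(\sum_{k=1}^L|f_k|^q\Big)^{p/q}dx\le C_2\int_0^\infty\frac{(\rho+s)^{d-1}}{(1+s)^{Np}}\,ds\le C_2\,\rho^{d-1}. \tag{8}
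$$

### Step 4: passing to the limit

Raise (1) to the power $p$, restrict the integral on the left to $B$, and take expectations. By Tonelli's theorem and (6)–(8),

$$
(2\rho)^d\Big(LR^{-d}\int_Q|h|^q\Big)^{p/q}\le A^p\Big[(2\rho)^d\,\mathbb E\Big(\sum_{k=1}^LG_R(t_k)^q\Big)^{p/q}+C_2\,\rho^{d-1}\Big].
$$

Divide by $(2\rho)^dL^{p/q}$ and let $\rho\to\infty$, with $R$ and $L$ fixed. The radii disappear, and we are left with

$$
\Big(R^{-d}\int_Q|h|^q\Big)^{p/q}\le A^p\;\mathbb E\Big(\frac1L\sum_{k=1}^LG_R(t_k)^q\Big)^{p/q}. \tag{9}
$$

Next let $L\to\infty$, with $R$ fixed. The variables $G_R(t_k)^q$ are bounded, independent and identically distributed, with mean $R^{-d}\int_QG_R^q$. The law of large numbers and bounded convergence give

$$
\int_Q|h|^q\le A^q\int_QG_R^q .
$$

Finally let $R\to\infty$. The left side increases to $\|h\|_q^q$. On the right, $\mathbf 1_QG_R^q\to|g|^q$ pointwise, and (4) provides the integrable majorant $(2C_0)^q(1+|u|)^{-d-1}$. Hence $\|h\|_q^q\le A^q\|g\|_q^q$. ∎

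This completes the proofs of Theorems A and B.

## 3. Complements

Nothing in this section is needed for Theorem A.

### 3.1. Sharpness and strength of Theorem B

Suppose that (1) holds for all finite families of Schwartz functions. Theorem B then gives $\|K*g\|_q\le A\|g\|_q$ for all $g\in\mathcal S$. When $p=q$, this scalar inequality gives back (1) with the same $A$, by scaling and summing. So the constant in Theorem B cannot be improved in general.

Theorem B also detects obstructions that Theorem A does not. Let $d\ge2$, let $\widehat K$ be the indicator function of the unit ball, and take $2d/(d+1)<q<p=2$. Then $K\in L^q$, so the necessary condition of Theorem A is satisfied. However, if (1) held for $f_k\in\mathcal E(2r_k)$, Theorem B would give

$$
\|K*g\|_q=\|K*(\eta*g)\|_q\le A\|\eta\|_1\|g\|_q\qquad\text{for all } g\in\mathcal S .
$$

This contradicts Fefferman's theorem [3] that the ball multiplier is unbounded on $L^q(\mathbb R^d)$ for $d\ge2$ and $q\ne2$. So (1) fails for every sequence of radii.

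### 3.2. Peetre's maximal function

The same test functions prove the second theorem of Christ and Seeger. It concerns the operator

$$
\mathfrak M_{\sigma,r}f(x)=\sup_y\frac{|f(x+y)|}{(1+r|y|)^\sigma},
$$

in which the choice of norm on $\mathbb R^d$ affects only constants. Let $\mathcal E_o(r)$ consist of the elements of $\mathcal E(r)$ whose Fourier transforms vanish on the open ball of radius $r/2$.

**Theorem C** (cf. [2, Theorem 1.2]). *Let $0<q\le p<\infty$, $0\le\sigma\le d/q$ and $L\in\mathbb N$. Suppose that*

$$
\Big\|\Big(\sum_{k=1}^L(\mathfrak M_{\sigma,r_k}f_k)^q\Big)^{1/q}\Big\|_p\le A\,\Big\|\Big(\sum_{k=1}^L|f_k|^q\Big)^{1/q}\Big\|_p
$$

*for all $f_k\in\mathcal S\cap\mathcal E_o(r_k)$. Then, for some $c(p,q,d)>0$,*

$$
A\ge c(p,q,d)\,\max\big\{L^{1/q-\sigma/d},\ (\log L)^{1/q}\big\}.
$$

*Proof.* Fix $g\in\mathcal S\cap\mathcal E_o(1)$ with $g(0)=1$, and define $f_k$ as in Step 1. For $x\in B$, the choice $y=-u_k/r_k$ gives

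$$
\mathfrak M_{\sigma,r_k}f_k(x)\ge(1+|u_k|)^{-\sigma}\Big|\sum_{j\in J_k}\varepsilon_{k,j}\,g(j_k-j)\Big| .
$$

By (2), inequality (5) holds with $\mathfrak M_{\sigma,r_k}f_k$ in place of $K_k*f_k$ and with $h(u)=(1+|u|)^{-\sigma}$. The derivation of (9) is otherwise unchanged, so (9) holds for this $h$.

Take $R=L^{1/d}$ and put $X_k=G_R(t_k)^q$. By (4), there is $M=M(q,d)$ such that $0\le X_k\le M$ and $\mathbb EX_k\le M/L$. Since $e^{X_k}\le1+e^MX_k$, independence gives

$$
\mathbb E\exp\Big(\sum_{k=1}^LX_k\Big)\le\big(1+Me^M/L\big)^L\le\exp(Me^M).
$$

Hence $\mathbb E(\sum_kX_k)^{p/q}\le C(p,q,d)$, and (9) yields

$$
\int_Q(1+|u|)^{-\sigma q}\,du\le C'(p,q,d)\,A^q .
$$

Because $0\le\sigma q\le d$, the integral is at least $R^d(2R)^{-\sigma q}\ge2^{-d}L^{1-\sigma q/d}$. It is also at least $\int_Q(1+|u|)^{-d}\,du\ge c_d\log L$. ∎

**Remark on the exponent.** The April 2005 arXiv version of [2] prints the power as $L^{d/q-\sigma}$. Its proof gives $2^{n(d/q-\sigma)}$ for $L=2^{nd}$, which is the power $L^{1/q-\sigma/d}$ stated above.

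The printed power cannot hold in general when $d\ge2$ and $q<p$. For $\sigma>d/p$, Peetre's inequality [6] states that $\|\mathfrak M_{\sigma,r}f\|_p\le C\|f\|_p$ for $f\in\mathcal E(r)$. Together with Hölder's inequality, it shows that $A=CL^{1/q-1/p}$ is admissible. But $1/q-1/p<d/q-\sigma$ when $\sigma$ is close to $d/p$.
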